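\documentclass{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rbar}{\overline{\RR}}
\newcommand{\quo}{\twoheadleftarrow}
\newcommand{\bw}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\FlDr}{FlDr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{Spaces of tropical linear subspaces may have arbitrary components}
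\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite simplicial complex is homeomorphic to a union of connected components of the space of tropical planes in some realizable tropical linear space.
In particular, this tropical analogue of a Grassmannian can be disconnected, and a tropical plane can be rigid.
The same holds for subspaces of each fixed dimension at least two, whereas the space of tropical lines is always contractible.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite set and let $\Rbar=\RR\cup\{\infty\}$.
We abbreviate $S\cup\{e\}$, $S\setminus\{e\}$ and $\{i,j,l\}$ to $S+e$, $S-e$ and $ijl$.
Consider functions $f:\binom Er\to\Rbar$ and $g:\binom Es\to\Rbar$ with $r\leq s$, neither identically $\infty$.
Write $f\quo g$ if, whenever $|S|=r-1$ and $|T|=s+1$, the minimum
\begin{equation}\label{eq:incidence}
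 \min_{e\in T\setminus S}\bigl(f(S+e)+g(T-e)\bigr)
\end{equation}
is infinite or is attained twice.
A \emph{valuated matroid} \cite{DW} is a function $\mu$ with $\mu\quo\mu$, and the sets on which it is finite are the bases of its \emph{underlying matroid}.
If $\mu$ has rank $r$, its \emph{tropical linear space} $L(\mu)$ consists of the $y\in\Rbar^E$ for which $\min_{e\in T}(y_e+\mu(T-e))$ is infinite or attained twice whenever $|T|=r+1$ \cite{Speyer}.
Its projective dimension is $r-1$.
For valuated matroids, $f\quo g$ is equivalent to $L(f)\subseteq L(g)$ \cite[Theorem~4.3.1]{BEZ}, and $f$ is then called a \emph{quotient} of $g$.
We call $\mu$ \emph{realizable} if it is the valuation of the Pl\"ucker vector of a linear subspace over a valued field.

\begin{defn}
Let $q$ be a valuated matroid of rank $s$ and let $1\leq k\leq s$.
The \emph{relative Dressian} $\Dr_k(q)$ is the set of rank $k$ quotients of $q$, taken up to additive constants.
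The coordinates $e^{-h(B)}$, scaled to have sum $1$, embed it in a simplex as a compact semialgebraic set, and we give it this topology.
\end{defn}

Thus $\Dr_k(q)$ plays the role of the Grassmannian of $k$-dimensional subspaces of an $s$-dimensional vector space.
The name comes from Wang's study of tropical incidence geometry \cite{Wang}; related spaces appear in \cite{Lamboglia,JMRS}.
In codimension one the topology is trivial, since $\Dr_{s-1}(q)$ is tropically convex \cite[Corollary~6.6]{FM}.
In higher codimension, Eur \cite{Eur} recently found a tropical line in a tropical $3$-space that lies in no tropical plane of that space.
We show that the obstruction behind his example can be used to give relative Dressians components of any topological type.

\begin{maintheorem}\label{thm:main}
Let $k\geq3$ and let $\Delta$ be a nonempty finite simplicial complex.
There is a realizable valuated matroid $q$ such that $\Dr_k(q)$ has an open and closed subset homeomorphic to $|\Delta|$.
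\end{maintheorem}

So every compact connected polyhedron is a connected component of the space of planes in some tropical linear space.
Taking $\Delta$ to be a point gives a plane that cannot be moved at all.
The proof uses valuated matroids with infinite coordinates, but the topology survives when all coordinates are required to be finite.

\begin{maintheorem}\label{thm:uniform}
Let $k$ and $\Delta$ be as above.
There is a realizable valuated matroid $q$ with uniform underlying matroid such that $|\Delta|$ is a homotopy retract of $\Dr_k(q)$, and also of the subspace of quotients with uniform underlying matroid.
\end{maintheorem}

The bound $k\geq3$ is sharp, and flags that do not complete are the only source of additional components.

\begin{maintheorem}\label{thm:low}
Let $q$ have rank $s$.
If $k\leq2$ or $k\geq s-1$, then $\Dr_k(q)$ is contractible.
For every $k$, all $h\in\Dr_k(q)$ such that the flag $h\quo q$ can be completed lie in one connected component.
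\end{maintheorem}

In the notation of \cite{BEZ}, the space $\Dr_k(q)$ is a fiber of the forgetful map $\FlDr(k,s;E)\to\Dr(s;E)$.
Eur's theorem says that a fiber of a forgetful map can be empty, and Theorem~\ref{thm:main} says that nonempty fibers obey a universality theorem in the spirit of Mn\"ev \cite{Mnev}.
The closest precedents that we know concern oriented matroids, whose extension spaces can be disconnected \cite{MRG}, even in the realizable case \cite{Liu}.
Wang \cite[Section~1.3]{Wang} contrasts these examples with the connectedness of $\Dr_{s-1}(q)$.
We know of no earlier example of a disconnected relative Dressian.

\medskip
The proof of Theorem~\ref{thm:main} runs as follows.
Section~\ref{sec:planes} constructs planes $\nu_x$, parametrized by $|\Delta|$, that are singled out by their underlying matroid and finitely many tropical linear inequalities.
Section~\ref{sec:ambient} replaces each element by many parallel copies, and builds a space $L(q)$ that imposes each inequality on its own copies.
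The difficulty is that a nearby plane in $L(q)$ might separate the copies.
Section~\ref{sec:rigid} shows that this would complete a flag of the kind found by Eur.
Lemma~\ref{lem:eur} there is an adaptation of his argument.

We work over the Hahn series field $K=\CC((t^{\RR}))$ and use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The \emph{cocircuits} of a rank $r$ valuated matroid $\mu$ are the vectors $e\mapsto\mu(S+e)$ with $|S|=r-1$, read as $\infty$ on $S$.
They lie in $L(\mu)$, and two cocircuits with the same finite support differ by a constant.
By \eqref{eq:incidence}, $\mu\quo q$ if and only if they all lie in $L(q)$.
The underlying matroid of $\mu$ is then a quotient of that of $q$.
\item\label{F2} If $V\subseteq K^E$ realizes $q$, then $L(q)=\val(V)$ \cite[Sections~3.2 and~4.4]{MS}.
\item\label{F3} The projection of $L(\mu)$ to $\Rbar^F$ is $L(\mu|F)$, and the vectors of $L(\mu)$ that are infinite on $D$ form $L(\mu/D)$.
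So restriction and contraction preserve quotients, and $\mu/e\quo\mu\setminus e$; see \cite[Corollary~4.3.2]{BEZ}.
\item\label{F4} A function that is finite exactly on the bases of a matroid, and satisfies the three-term tropical Pl\"ucker relations, is a valuated matroid \cite[Section~5.2]{Murota}.
\end{enumerate}

\section{A family of tropical planes}\label{sec:planes}

Let $[n]$ be the vertex set of $\Delta$, and put
\[
 X=\{x\in[0,1]^n : \supp x\in\Delta,\ \max_v x_v=1\}.
\]
Dividing by the sum of the coordinates is a homeomorphism $X\to|\Delta|$.

We start with a configuration of points in $\CC\mathbb P^2$.
Take generic lines $\ell_r$ for $r\in\ZZ/m$, and call them \emph{main lines}.
Four distinct indices determine a \emph{chord}, namely the line through the two \emph{base points} $\ell_{r_1}\cap\ell_{r_2}$ and $\ell_{r_3}\cap\ell_{r_4}$.
Mark the following points:
\begin{itemize}
\item six \emph{twin points} on each main line, each cut out by a chord, and grouped into three pairs of \emph{twins};
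\item \emph{variable points} $P_1,\dots,P_{n+1},Q_1,\dots,Q_{n+1}$, each the intersection of two chords;
\item the base points of the chords just used.
\end{itemize}
From now on, ``chord'' and ``base point'' refer only to those used.
We require that each twin point be constructed from five distinct indices, each variable point from eight, and that any two of these index sets share at most one index.
To arrange this, take six $5$-subsets of $\ZZ$ containing $0$ and $2n+2$ further $8$-subsets, all of whose nonzero entries are distinct powers of ten.
The differences within these sets are pairwise distinct.
For large $m$, use the translates by $r$ of the $5$-subsets for the twin points on $\ell_r$, and the $8$-subsets for the variable points.

\begin{lem}\label{lem:config}
The marked points are distinct.
A main line or chord contains only the marked points constructed on it, and any other line contains at most two marked points.
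\end{lem}

\begin{proof}
By genericity, it suffices to show that no other coincidence holds identically.
Each marked point is defined as the intersection of two lines with disjoint index sets.
Varying the main line at any one of its indices slides the point along one of these two lines.
Different points have different index sets, so they are distinct.
Moreover, two points share at most one index, unless one is a base point of a chord through the other.

A point lying identically on $\ell_r$ has $r$ among its indices.
If $r$ is an index of one of its defining chords, then $\ell_r$ meets that chord only in a base point.
So main lines contain no extra points.
A point not constructed on a given chord has at most one of the four indices of that chord.
We can then rotate the chord about one of its base points while fixing the point, so chords contain no extra points.

Now take three collinear points, and suppose first that one of them, $i$, is not a base point.
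If another is a base point of a chord through $i$, the line is that chord.
Otherwise $i$ has an index not used by the other two, and sliding $i$ shows that the line is one of the two defining $i$.
The same sliding argument applies to three base points, unless they are the vertices of a triangle of main lines, and these are not collinear.
\end{proof}

Let $I$ be the set of marked points, represented by vectors $\bw_i\in\CC^3$, and let $M$ be their matroid.
Put $H=4n+5$ and $\tau=6n+7$.
For $x\in X$, define strictly increasing sequences
\[
 \alpha_v=2v+x_v,\qquad \beta_v=2v+1-x_v\quad(v\leq n),\qquad \alpha_{n+1}=\beta_{n+1}=2n+2.
\]
Define the \emph{closeness} $\delta$ of two points by $\delta(P_uP_v)=\alpha_u$ and $\delta(Q_uQ_v)=\beta_u$ for $u<v$, by $\delta(ij)=\tau$ for twins, and by $\delta(ij)=0$ otherwise.
Define $\nu_x(T)$, for $T\in\binom I3$, by the first of the following rules that applies.
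\begin{enumerate}[label=(\alph*)]
\item If $T$ is collinear, then $\nu_x(T)=\infty$.
\item On triples of variable points,
\begin{align*}
 \nu_x(P_uP_vP_w)&=H+\alpha_u, & \nu_x(Q_uQ_vQ_w)&=H+\beta_u &&(u<v<w),\\
 \nu_x(P_uP_vQ_w)&=\alpha_u+\beta_w, & \nu_x(P_wQ_uQ_v)&=\beta_u &&(u<v,\ w\text{ arbitrary}).
\end{align*}
\item If $T$ consists of a point $j$ and the two base points of a chord whose third point is $i$, then $\nu_x(T)=\delta(ij)$.
\item Otherwise $\nu_x(T)$ is the largest closeness of two points of $T$.
\end{enumerate}
All finite values lie in $[0,\tau]$.
We also have
\begin{equation}\label{eq:mainline}
 \nu_x(ijl)=\delta(ij)\quad\text{if $i,j$ lie on a main line and $l$ does not lie on it.}
\end{equation}
Under rule (d), this holds because twins share their main line.
Under rule (c), say with base points $i$ and $l$, both sides vanish: the chord meets the main line only at $i$, so it does not contain a twin of $j$.

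\begin{lem}\label{lem:plane}
The function $\nu_x$ is a valuated matroid with underlying matroid $M$.
For distinct $i,j\in I$, the \emph{normalized cocircuit} $y_l=\nu_x(ijl)-\delta(ij)$ is infinite on the line $ij$ and takes values in $[0,\tau]$ elsewhere.
If $B$ is a twin point off this line, then $y_B=\tau$ when the twin of $B$ is on the line, and $y_B=0$ otherwise.
\end{lem}

\begin{proof}
Assign vectors $\bv_i\in K^3$ as follows, each occurrence of $\bg$ or $\bg'$ below being a new generic vector of $\CC^3$.
Put $\bv_{P_u}=(t^{\alpha_u},ut^H,1)$ and $\bv_{Q_u}=(1,t^{\beta_u},ut^H)$.
Give each pair of twins a pair $(\bg,\ \bg+t^\tau\bg')$.
Give the base points of a chord with third point $i$ a pair $(\bg,\ \bg+\bv_i)$.
These vectors are integral, and $\val(\bv_i\wedge\bv_j)=\delta(ij)$.

The valuation of the determinant on $T$ is $\nu_x(T)$ unless $T$ lies on a main line.
For (b) this is a direct expansion, using $\alpha_u+\beta_w<H$.
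For the two base points of a chord and a point $j$, the determinant is $\pm\det(\bg,\bv_i,\bv_j)$.
For two twins and a point $j$ that is not a base point, it is $\pm t^\tau\det(\bg,\bg',\bv_j)$.
In all remaining cases, one vector has a generic summand $\bg$ that does not occur in the other two, so the valuation is the closeness of the other two.

Hence a three-term relation on the triples $ijl$, with $i$ fixed and $j,l$ in a $4$-set $\{j,j',l,l'\}$, holds if none of these triples lies on a main line.
Suppose instead that $i,j,j'$ lie on a main line.
Then one term is infinite.
The other two are infinite if $l$ or $l'$ is on that line, and otherwise both equal $\delta(ij)+\delta(ij')$ by \eqref{eq:mainline}.
So \ref{F4} applies.

Integrality of the $\bv_l$ gives $y\geq0$, and $y_l\leq\tau$ off the line is clear.
Let $A$ be the twin of $B$.
Since $B$ is off the line $ij$, the point $A$ is on it exactly when $A\in\{i,j\}$ or $i,j$ are the base points of the chord through $A$.
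Rules (c) and (d) give $y_B=\tau$ in these two cases and $y_B=0$ in all others.
\end{proof}

Fix twin points $R_1,R_2,R_3$ on three different main lines, and write $R=R_1$.
If $i$ is not a twin point, then $\nu_x$ vanishes on all four triples in $\{i,R_1,R_2,R_3\}$.

\begin{lem}\label{lem:equations}
There is a finite list of inequalities of the form
\begin{equation}\label{eq:halfspace}
 \min_{i\in S}(y_i+c_i)\leq y_j\qquad(S\subseteq I,\ j\in I,\ c_i\in\RR)
\end{equation}
with the following property.
A valuated matroid $\nu$ with underlying matroid $M$ equals some $\nu_x$, up to an additive constant, if and only if all its cocircuits satisfy the list.
\end{lem}

\begin{proof}
Suppose that an inequality $\min_{l\in S}(\nu(ijl)+c_l)\leq\nu(ijl_0)$, involving only one cocircuit, holds for every $\nu=\nu_x$.
We can impose it by adding
\[
 \min\bigl\{y_i-\tau,\ y_j-\tau,\ \min_{l\in S}(y_l+c_l)\bigr\}\leq y_{l_0}
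\]
to the list.
For $y=\nu(ij\,\cdot)$ this is the given inequality.
Every normalized cocircuit of $\nu_x$ belonging to another line satisfies it, since $y_i$ or $y_j$ is then at most $\tau$ and $y_{l_0}\geq0$.

In this way we first impose $\nu(T)-\nu(T')=c$ for all bases $T,T'$ with $|T\cap T'|=2$ such that $\nu_x(T)-\nu_x(T')$ has a constant value $c$ on $X$.
Call two bases \emph{linked} if a chain of such pairs joins them.
Normalize $\nu(R_1R_2R_3)=0$, and redefine $\alpha_v=\nu(RP_vP_{n+1})$ and $\beta_v=\nu(RQ_vQ_{n+1})$ for $v\leq n$.
Comparing with the bases $RR_2P_{n+1}$ and $RR_2Q_{n+1}$, which have value $0$, we also impose
\begin{equation}\label{eq:complex}
 2v\leq\alpha_v,\beta_v\leq2v+1,\qquad \min_{v\in[n]}(\beta_v-2v)\leq0,\qquad \min_{v\in\sigma}(\alpha_v-2v)\leq0\quad(\sigma\subseteq[n],\ \sigma\notin\Delta).
\end{equation}

We claim that $\nu$ is then given by rules (a)--(d) in terms of these $\alpha_v$ and $\beta_v$.
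A basis with at most one variable point has a value independent of $x$, unless it consists of a variable point $j$ and the base points of a chord through a variable point $i$.
Apart from this exception, it is linked to $R_1R_2R_3$ by exchanging its points one at a time for points $R_r$.
In the exceptional case it is linked to a triple whose variable points are exactly $i$ and $j$.
Every such triple is linked to $Rij$.
Next, $RP_uQ_w$ is linked to $RR_2P_u$, and for $u<v$ the triple $RP_uP_v$ is linked to $RP_uP_{n+1}$; likewise for the $Q$'s.
Each triple in (b) is linked to some $Rij$, except possibly $P_uP_vQ_w$ with $w\leq n$.
For this triple, the three-term relation for $P_u$ and $\{P_v,Q_w,Q_{n+1},R\}$ has the terms
\[
 \nu(P_uP_vQ_w)+0,\qquad (\alpha_u+\beta_{n+1})+0,\qquad \alpha_u+\beta_w.
\]
As $\beta_w<\beta_{n+1}$, we get $\nu(P_uP_vQ_w)=\alpha_u+\beta_w$, which proves the claim.

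Finally, $\nu_x(P_vP_{n+1}Q_v)=4v+1$ for all $x$ and all $v\leq n$, so this triple is linked to $RP_{n+1}Q_v$.
Hence $\alpha_v+\beta_v=4v+1$.
By \eqref{eq:complex}, the numbers $x_v=\alpha_v-2v$ define a point $x\in X$, and $\nu=\nu_x$.
\end{proof}

\section{The ambient tropical linear space}\label{sec:ambient}

We first build a finite set $\Lambda$, a map $\pi:\Lambda\to I$, and a subspace $U\subseteq K^\Lambda$.
Each step introduces new elements of $\Lambda$.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} For each main line, take one element over each of its six twin points.
Require their coordinates to lie in the row space of
\[
 \begin{pmatrix}1&1&1&1&1&1\\0&t^\tau&1&1+t^\tau&2&2+t^\tau\end{pmatrix},
\]
where the columns are grouped into pairs of twins.
\item\label{U2} For each inequality \eqref{eq:halfspace} in the list, take one element over $j$ and two over each $i\in S$.
Require their coordinates to satisfy $z_j+\sum_{i\in S}t^{c_i}(z_i'+z_i'')=0$.
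\item\label{U3} Take one more element over each point of $I$.
\item\label{U4} For each $\lambda$ from \ref{U2} or \ref{U3} that does not lie over a twin point, take elements $\lambda_1,\lambda_2,\lambda_3$ over $R_1,R_2,R_3$.
Require $z_\lambda+z_{\lambda_1}+z_{\lambda_2}+z_{\lambda_3}=0$.
\end{enumerate}
For every cocircuit $y$ of every $\nu_x$,
\begin{equation}\label{eq:lift}
 \text{there is $z\in U$ with $\val z_\lambda=y_{\pi\lambda}$ for all $\lambda\in\Lambda$.}
\end{equation}
Indeed, by \eqref{eq:mainline} the matrix in \ref{U1} realizes the restriction of $\nu_x$ to the six points.
The tropicalization of the equation in \ref{U2} is \eqref{eq:halfspace}.
So \ref{F2} provides the coordinates in \ref{U1}--\ref{U3}.
It also solves each equation in \ref{U4} with the right valuations, because $\nu_x$ vanishes on the triples in $\{\pi\lambda,R_1,R_2,R_3\}$.
Multiplying that solution by a unit makes it agree with the chosen $z_\lambda$.

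Now fix $N>|\Lambda|$.
Choose vectors in $\CC^{3N}$, any $3N$ of them independent: one vector $\xi_\lambda$ for each $\lambda\in\Lambda$, and $N$ vectors for each pair of twins.
Let $\Xi$ be the set of all vectors of the second kind.
A \emph{slot} is either a pair $(\pi\lambda,\xi_\lambda)$, or a pair $(i,\xi)$ in which $i$ is a twin point and $\xi$ is one of the $N$ vectors of its pair.
The ground set is
\[
 E=\bigl\{(i,\xi,\eta) : (i,\xi)\text{ is a slot and }\eta\in\Xi\cup\{0\}\bigr\},
\]
with projection $\pi:E\to I$.
We identify $\lambda\in\Lambda$ with $(\pi\lambda,\xi_\lambda,0)\in E$.
To an element $e=(i,\xi,\eta)$ we attach the tensor $\bw_i\otimes(\xi+t^\tau\eta)$, and we write $\Omega_e$ for the value on it of a bilinear form $\Omega$ on $K^3\times K^{3N}$.
Let $q$ be the valuated matroid realized by
\[
 V=\bigl\{(\Omega_e)_{e\in E} : (\Omega_\lambda)_{\lambda\in\Lambda}\in U\bigr\}\subseteq K^E.
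\]
Let $h_x$ be the parallel extension of $\nu_x$ to $E$.
That is, $h_x(T)=\nu_x(\pi T)$ if $\pi$ is injective on $T$, and $h_x(T)=\infty$ otherwise.

\begin{lem}\label{lem:contained}
We have $h_x\quo q$ for all $x\in X$.
\end{lem}

\begin{proof}
Let $y$ be a normalized cocircuit of $\nu_x$, and let $\psi\in(\CC^3)^*$ be an equation of its line.
By \ref{F1} and \ref{F2}, it suffices to find a vector in $V$ with valuation $y\circ\pi$.
Choose $z$ as in \eqref{eq:lift}.
Let $S$ consist of the vectors $\xi_\lambda$ with $\pi\lambda$ off the line, together with the $N$ vectors of each pair of twins having exactly one member on the line.
By Lemma~\ref{lem:config} there are at most two such pairs, so $|S|\leq|\Lambda|+2N<3N$.

As $S$ is independent, there is a linear form $\phi$ on $K^{3N}$, integral on $\CC^{3N}$, with
\[
 \phi(\xi_\lambda)=z_\lambda/\psi(\bw_{\pi\lambda})\quad(\xi_\lambda\in S),\qquad \phi(\xi)=t^\tau\quad(\xi\in S\cap\Xi).
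\]
None of the other chosen vectors lies in the span of $S$.
So after adding a generic complex linear form that vanishes on $S$, we may assume that $\phi$ takes each of them to a unit whose residue avoids any given finite set.

Put $\Omega=\psi\otimes\phi$.
Then $\Omega_\lambda=z_\lambda$ for all $\lambda$, so $(\Omega_e)\in V$, and $\Omega_e=0$ over the points of the line.
If $(i,\xi)$ is a slot with $i$ off the line, then $\val\phi(\xi)=y_i\leq\tau$ by Lemma~\ref{lem:plane}.
Adding $t^\tau\phi(\eta)$ can change this valuation only if $y_i=\tau$ and $\phi(\eta)$ is a unit.
In that case $\xi\in S$ and $\eta\notin S$, and the choice of residues prevents cancellation.
\end{proof}

\section{Rigidity}\label{sec:rigid}

We will use two spanning properties, which are immediate from the construction.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The tensors of the elements over a point $i$ span $\bw_i\otimes K^{3N}$.
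\item\label{S2} Let $\ell$ be a main line, viewed as a plane in $\CC^3$.
The tensors $\bw_i\otimes\xi$, for slots with $i\in\ell$ and $\xi\in\Xi$, span $\ell\otimes\CC^{3N}$ over $\CC$.
\end{enumerate}
If the tensor of $e$ lies in the span of the tensors of a set $F$, then $e$ lies in the closure of $F$ in $q$, and hence in every quotient of $q$.

Take two pairs of twins $AB$ and $CD$ on one main line, a vector $\xi$ of the first pair, and a vector $\xi'$ of the second.
We call the set $F$ of the eight elements
\[
\begin{array}{llll}
 a=(A,\xi,0),& b=(B,\xi,0),& c=(C,\xi',0),& d=(D,\xi',0),\\
 a'=(A,\xi,\xi'),& b'=(B,\xi,\xi'),& c'=(C,\xi',\xi),& d'=(D,\xi',\xi)
\end{array}
\]
a \emph{block}.
A block can be relabeled by swapping $A$ with $B$, swapping $C$ with $D$, or swapping the two pairs.
Call a rank $2$ valuated matroid $p$ on $F$ \emph{twisted} if, in every labeling,
\[
 p(ab)>p(ac)\qquad\text{and}\qquad p(aa')>p(ac)+\tau.
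\]
This is an open condition.
By \eqref{eq:mainline}, the restriction $h_x|F$ is twisted, since it takes the values $\tau$, $0$ and $\infty$ on $ab$, $ac$ and $aa'$.
The next lemma is a variant of the main theorem of \cite{Eur}, and its proof follows the same three comparisons.

\begin{lem}\label{lem:eur}
If $p$ is twisted, then no rank $3$ valuated matroid $f$ on $F$ satisfies $p\quo f\quo q|F$.
\end{lem}

\begin{proof}
Let $\zeta$ be the minimum of $f$ on the triples in $abcd$.
It is finite, because the tensors of $a,b,c,d$ span those of $F$.
After relabeling, we may assume $\zeta=f(abc)$.
By \ref{F2} and \ref{F3}, each cocircuit of $f$ is the valuation of $(\Omega_e)_{e\in F}$ for some $\Omega$.

For the cocircuit $f(ab\,\cdot)$ we have $\Omega_a=\Omega_b=0$.
So $\Omega_{a'}=t^\tau\Omega(\bw_A,\xi')$ and $\Omega_{b'}=t^\tau\Omega(\bw_B,\xi')$, and $t^\tau\Omega_c$ is a complex linear combination of these.
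Thus $\min\{f(aa'b),f(abb')\}\leq\zeta+\tau$.
Swapping $A$ and $B$ if necessary, we get
\[
 f(aa'b)\leq\zeta+\tau.
\]
For the cocircuit $f(ac\,\cdot)$ we have $\Omega_a=\Omega_c=0$.
So $\Omega_{a'}=t^\tau\Omega(\bw_A,\xi')$ is a nonzero complex multiple of $t^\tau\Omega_d$, and
\[
 f(aa'c)=f(acd)+\tau\geq\zeta+\tau.
\]
The relation \eqref{eq:incidence} for $p\quo f$ with $S=a$ and $T=aa'bc$ has the terms
\[
 p(ac)+f(aa'b),\qquad p(ab)+f(aa'c),\qquad p(aa')+f(abc).
\]
The first is finite and at most $p(ac)+\zeta+\tau$, while the other two exceed this number.
This is a contradiction.
\end{proof}

\begin{prop}\label{prop:matroid}
Let $x\in X$.
Every $g\in\Dr_3(q)$ sufficiently close to $h_x$ has the same underlying matroid as $h_x$.
Moreover, no $g$ of rank $4$ satisfies $h_x\quo g\quo q$.
\end{prop}

\begin{proof}
Let $g$ be of either kind.
In both cases, independent sets of $h_x$ are independent in $g$.
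We first show that every block $F$ has rank $2$ in $g$.
Its rank is at most $3$; in the second case this is because the rank functions of $g$ and $h_x$ differ by at most one.
Suppose that the rank is $3$.
In the first case, choose $e\in E$ over a point off the main line of $F$.
Then $(g/e)|F$ is a quotient of $g|F$, and it is twisted because it is close to $(h_x/e)|F=h_x|F$.
In the second case, $h_x|F$ is a twisted quotient of $g|F$.
Both contradict Lemma~\ref{lem:eur}.

Fix a main line.
For each vector $\xi$ of a pair of twins $AB$ on it, the elements $(A,\xi,0)$ and $(B,\xi,0)$ span a rank $2$ flat of $g$.
Two vectors belonging to different pairs determine a block, so they give the same flat.
Hence all these flats coincide.
By \ref{S2}, the elements over the points of a main line therefore have rank $2$ in $g$.

A base point lies on two main lines.
The corresponding rank $2$ flats are distinct, since their union has rank $3$ in $h_x$.
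So the elements over a base point have rank $1$.
By \ref{S1}, the elements over a chord lie in the closure of those over its base points, so they have rank $2$.
Each twin point or variable point lies on two main lines or chords, so the elements over it have rank $1$ as well.
By \ref{S1} again, the elements over three non-collinear points span $g$.
Thus $g$ has rank $3$, and by Lemma~\ref{lem:config} every dependent triple of $h_x$ is dependent in $g$.
\end{proof}

\begin{prop}\label{prop:open}
Every $g\in\Dr_3(q)$ sufficiently close to $h_x$ equals $h_{x'}$ for some $x'\in X$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:matroid}, two elements $e,e'$ over the same point are parallel in $g$.
So the \emph{offset} $y_e-y_{e'}$ is the same for all $y\in L(g)$ that are finite at $e$.
We show that all offsets vanish.
Each $y\in L(g)$ is the valuation of some $(\Omega_e)\in V$.
By \ref{S2}, applied to two main lines, $\min y$ is the least valuation of $\Omega$ on $\CC^3\times\CC^{3N}$.

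\emph{Elements of one slot $(i,\xi)$.}
Choose twin points $j,l$ on two different main lines, neither passing through $i$.
Then $\nu_x(ijl)=0$, which is the least value of $\nu_x$.
As $g$ is close to $h_x$, it has a cocircuit $y$ with $y_{(i,\xi,0)}<\min y+\tau$.
Since $t^\tau\Omega(\bw_i,\eta)$ has valuation at least $\min y+\tau$, we get $y_{(i,\xi,\eta)}=y_{(i,\xi,0)}$ for all $\eta$.

\emph{Elements over a twin point.}
Let $A,B$ be twins, let $C$ be a third twin point on their main line, and let $a^*,b^*,c^*$ be the elements of \ref{U1} over these points.
Choose $e$ over a point off the main line, and put $y=g(a^*e\,\cdot)$.
Condition \ref{U1} gives $y_{b^*}=y_{c^*}+\tau<\infty$.
The cocircuit $y$ is infinite on all elements over $A$ and over $\pi e$.
So \ref{S1} gives $\Omega=\psi\otimes\phi$, where $\psi\in(\CC^3)^*$ and $\psi(\bw_B)\neq0$.
Because $\Xi$ spans $\CC^{3N}$, some $\eta\in\Xi$ has $\val\Omega(\bw_B,\eta)=\min y$.
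In any slot over $B$, the quantity $t^\tau\Omega(\bw_B,\eta)$ is a difference of two coordinates.
By the previous step, $y_b\leq\min y+\tau$ for every element $b$ over $B$, including $b^*$.
Hence, for all $b$ over $B$ and all $c$ over $C$,
\[
 y_b\leq\min y+\tau\leq y_{c^*}+\tau=y_{b^*},\qquad y_{c^*}=y_{b^*}-\tau\leq\min y\leq y_c.
\]
Every twin point can play the role of $B$ and the role of $C$.
So the offset of any element over a twin point from the starred element is both nonpositive and nonnegative.

\emph{Elements over any other point $i$.}
Every slot over $i$ comes from an element $\lambda$ with an equation \ref{U4}.
The cocircuit $g(\lambda_1\lambda_2\,\cdot)$ shows that $g(\lambda_1\lambda_2\lambda)=g(\lambda_1\lambda_2\lambda_3)<\infty$.
Since offsets vanish over $R_1,R_2,R_3$, the right side does not depend on $\lambda$, and the left side does not depend on the choice of elements over $R_1,R_2$.
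So offsets vanish over $i$.

Therefore $g$ is the parallel extension of a valuated matroid $\nu$ with underlying matroid $M$.
By \ref{U2}, the cocircuits of $\nu$ satisfy every inequality in the list, and Lemma~\ref{lem:equations} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $k=3$.
By Lemma~\ref{lem:contained}, $x\mapsto h_x$ maps $X$ to $\Dr_3(q)$.
This map is continuous and injective, and $X$ is compact, so it is a homeomorphism onto a closed subset.
That subset is open by Proposition~\ref{prop:open}.

For $k>3$, let $D$ be a set of $k-3$ new elements, and let $\mu^+$ denote $\mu$ with the elements of $D$ added as coloops.
Then $q^+$ is realizable, and the $h_x^+$ form a closed copy of $X$ in $\Dr_k(q^+)$.
Let $g\in\Dr_k(q^+)$ be close to $h_x^+$.
The contraction $g/D$, given by $T\mapsto g(T\cup D)$, is a quotient of $q$ close to $h_x$, so it equals some $h_{x'}$.
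As in \cite[Remark~2.1]{Eur}, contracting the elements of $D$ one at a time and deleting the rest gives a chain of quotients of $q$ from $g\setminus D$ down to $g/D$, with ranks dropping by at most one at each step.
By Proposition~\ref{prop:matroid}, no member of this chain has rank $4$.
So $g\setminus D$ has rank $3$, the elements of $D$ are coloops of $g$, and $g=h_{x'}^+$.
\end{proof}

\section{Uniform matroids and tropical lines}

For distinct $i,j\in E$ and $c\in\RR$, define
\[
 (\sigma^c_{ij}\mu)(S)=\begin{cases}
 \min\{\mu(S),\ c+\mu(S-j+i)\},& j\in S,\ i\notin S,\\
 \mu(S),&\text{otherwise}.
 \end{cases}
\]
This is a special case of induction through a bipartite graph \cite[Section~5.2]{Murota}.
It preserves realizability over $K$: add a generic complex multiple of $t^c$ times column $i$ to column $j$.

\begin{lem}\label{lem:shear}
If $h\quo q$ are valuated matroids, then so are $\sigma^c_{ij}h\quo\sigma^c_{ij}q$.
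\end{lem}

\begin{proof}
The relation $h\quo q$ is equivalent to the following exchange property.
For bases $A$ of $h$ and $B$ of $q$, and for $a\in A\setminus B$, some $b\in B\setminus A$ satisfies $h(A-a+b)+q(B+a-b)\leq h(A)+q(B)$.
It suffices to show that this property is preserved, since the case $h=q$ then shows that valuated matroids are preserved.
The property is closed, so we may assume that $c$ is generic.

Add an element $j'$ parallel to $i$, with offset $c$; the resulting extensions of $h$ and $q$ still form a quotient.
Regard $j$ and $j'$ as the two lifts of $j$.
Then $(\sigma^c_{ij}\mu)(S)$ is the least value of the extension of $\mu$ on a lift of $S$.
Given $A$, $B$ and $a$, take optimal lifts of $A$ and $B$, and apply the exchange property to the lift of $a$.
This gives the required exchange unless the element $b$ obtained is one lift of $j$, and the lift of $A$ contains the other lift $\bar b$.
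In that case, apply the exchange property again, to $\bar b$ and the two new bases, obtaining an element $b_2$.
If $b_2\neq a$, the resulting bases lift $A-a+b_2$ and $B+a-b_2$, as required.
If $b_2=a$, they are the other lifts of $A$ and $B$.
Optimality then forces the two lifts of $A$ to have the same finite value, which is impossible for generic $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $q$ and an open and closed subset $Z\cong|\Delta|$ of $\Dr_k(q)$ from Theorem~\ref{thm:main}.
Let $\sigma^c$ be the composite of the $\sigma^c_{ij}$ over all ordered pairs, repeated as many times as there are elements.
For finite $c$, every $\sigma^c\mu$ has uniform underlying matroid.
Setting $\sigma^\infty\mu=\mu$ makes $\sigma^c\mu$ continuous in $(c,\mu)$ for $0<c\leq\infty$.

Since $Z$ is a compact polyhedron, it has an open neighborhood $O$ in the ambient simplex with a retraction $\rho:O\to Z$.
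Shrink $O$ so that its boundary misses $\Dr_k(q)$.
The relations \eqref{eq:incidence} are closed and this boundary is compact, so it also misses $\Dr_k(\sigma^cq)$ for large $c$.
Thus $\rho$ extends to a continuous map $\Dr_k(\sigma^cq)\to Z$ that is constant outside $O$.
By Lemma~\ref{lem:shear}, $\sigma^c$ maps $Z$ to the uniform members of $\Dr_k(\sigma^cq)$.
For large $c$, the maps $\rho\circ\sigma^{c'}$ with $c\leq c'\leq\infty$ form a homotopy from the composite to the identity of $Z$.
So $\sigma^cq$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
A set is tropically convex if it is closed under coordinatewise minima and addition of constants.
A nonempty tropically convex set is contractible: in the coordinates $u=e^{-\mu}$, fix a member $u_0$ and use the homotopy $\max\{(1-\theta)u,\theta u_0\}$, rescaled to have sum $1$.
The space $\Dr_1(q)$ is the projectivization of $L(q)$, which is tropically convex.
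The space $\Dr_{s-1}(q)$ is tropically convex by \cite[Corollary~6.6]{FM}, and $\Dr_s(q)$ is a point.

For $k=2$, let $\mathcal F$ be the space of flags $y\quo p\quo q$, with $y$ of rank $1$ and $p$ of rank $2$.
The fiber of $\mathcal F\to\Dr_2(q)$ over $p$ is $\Dr_1(p)$, which is contractible.
The fiber of $\mathcal F\to\Dr_1(q)$ over $y$ is nonempty, because every flag consisting of a point in a tropical linear space can be completed \cite[Theorem~F]{Wang}.
It is also tropically convex.
Indeed, the rank $2$ valuated matroids having $y$ as a quotient form a tropically convex set, by the dual of the result of \cite{FM}, and the condition $p\quo q$ is preserved by taking minima.
All these spaces and fibers are compact semialgebraic sets, so both projections are homotopy equivalences by the Vietoris--Smale theorem \cite{Smale}.
Hence $\Dr_2(q)$ is contractible.

Finally, consider the compact space of flags $h_k\quo h_{k+1}\quo\dots\quo h_s=q$, where $h_r$ has rank $r$.
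Forgetting $h_k,h_{k+1},\dots$ in turn gives a tower of surjections with tropically convex fibers, ending in a point.
So this space is connected, and so is its image in $\Dr_k(q)$.
\end{proof}

\begin{rem}[Small codimension]
The codimension $s-k$ in our construction is very large, and we do not describe the other components of $\Dr_k(q)$.
We do not know whether $\Dr_{s-2}(q)$ is always connected.
The first case not covered by Theorem~\ref{thm:low} is that of planes in a tropical linear space of dimension four.
\end{rem}

\subsection*{AI disclosure}
The results, proofs and text of this paper were produced by the AI model Claude.
They have not been checked by a human or by computer.

\end{document}
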